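\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\intom}{\int_\Omega}
\newcommand{\defs}{\coloneqq}
\newcommand{\one}{\mathbf 1}
\newcommand{\ure}{\mathrm e}
\newcommand{\dimp}{\dim_{\mathcal P}}
\DeclareMathOperator{\supp}{supp}
\setkomafont{title}{\normalfont\Large}
\title{How large is the singular set of generalized solutions to Keller--Segel systems with heterogeneous logistic sources?}
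\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We prove partial regularity of the global generalized solutions to
\[
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)+\lambda(x)u-\mu(x)u^\kappa,\\
v_t=\Delta v-v+u
\end{cases}
\]
which Yan and Fuest constructed in smooth, bounded domains $\Omega\subset\R^n$, $n\ge2$.
If $\mu$ is positive and $\kappa>\min\{\frac n2,\frac{2n+4}{n+3}\}$, these solutions are classical, up to the boundary, outside a closed null set. No smallness or symmetry is assumed, and in the plane every $\kappa>1$ is covered.\\
For the logistic exponent $\kappa=2$ we obtain a theorem of Caffarelli--Kohn--Nirenberg type: in every dimension $n\ge3$, and however small $\mu>0$ is, the singular set has parabolic Hausdorff dimension strictly less than $n-2$. Coefficients $\mu$ with zeros are treated as well.
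\end{abstract}

\section{Introduction}
In the chemotaxis model of Keller and Segel \cite{KS}, cells move towards a signal which they produce themselves, and this feedback can make their density unbounded in finite time \cite{W13}. A central question is how much of this singular behavior survives when crowded cells die. We study it for the problem
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)+\lambda(x)u-\mu(x)u^\kappa,&x\in\Omega,\ t>0,\\
v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\ v(x,0)=v_0(x),&x\in\Omega,
\end{cases}
\end{equation}
for a cell density $u$ and a signal concentration $v$. Throughout, $\Omega\subset\R^n$, $n\ge2$, is a smooth, bounded domain, $\kappa>1$, and $\lambda,\mu\in C^\beta(\Ombar)$ for some $\beta\in(0,1)$, with $\mu\ge0$.

We first recall what is known for constant coefficients and $\kappa=2$. Classical solutions are global if $n=2$ and $\mu>0$ \cite{OTYM}, and if $n\ge3$ and $\mu$ is large \cite{W10}. For arbitrary $\mu>0$, Lankeit \cite{L15} obtained global weak solutions. Subquadratic degradation was treated in weaker solution frameworks by Viglialoro \cite{Vig} and Winkler \cite{W20}. Yan and Fuest \cite{YF} enlarged the admissible range and allowed $\mu$ to vanish. They constructed global generalized solutions whenever, for some $s>0$,
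\begin{equation}\label{YFcond}
\intom\mu^{-s}<\infty,\qquad
\kappa>\max\left\{\frac{2n(s+1)}{(n+2)s},\ \min\left\{\frac{2(n-1)s+n}{ns},\frac{2(n+2)s+2n}{(n+4)s}\right\}\right\}
\end{equation}
and
\begin{equation}\label{data}
0\le u_0\in L^1(\Omega),\qquad 0\le v_0\in L^\infty(\Omega).
\end{equation}
With a still weaker notion of solution, Winkler \cite{W23} later reached all $\kappa>1$ for constant $\mu>0$. On the other hand, finite-time blow-up has recently been found in a fully parabolic Keller--Segel system with logistic source \cite{FLM26}.

These existence theorems leave open whether the solutions they provide are bounded on any open set at all. The available regularity results mostly concern large times and small $\lambda$; see \cite{L15} for $n=3$, \cite{DL} for $n=2$, and \cite{TZK} for $n=4$ and for further references. For $n=2$ and $\kappa=2$, classical solutions can only blow up at zeros of $\mu$ \cite{FLM24}.

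For the Navier--Stokes equations, the corresponding gap is narrowed by the theorems of Leray \cite{Leray}, Scheffer \cite{Scheffer} and Caffarelli, Kohn and Nirenberg \cite{CKN} on the size of the singular set. Results of this type are known for three-dimensional chemotaxis--fluid systems with signal \emph{consumption}, where the signal is bounded a priori \cite{CLW,CLWW,CY,F24}, and for the planar parabolic--elliptic Keller--Segel system \cite{LSV}. We are not aware of a space-time partial regularity theorem for \eqref{P} with $n\ge3$, even for constant $\mu$ and $\kappa=2$.

\paragraph{Main results.}
We prove such a theorem in all dimensions. By a \emph{limit solution} we mean any generalized solution produced by the approximation procedure of \cite{YF}, which is recalled in Section~\ref{sec:concept}. A point of $\Ombar\times(0,\infty)$ is \emph{regular} if it has a relatively open neighborhood in which $(u,v)$ agrees a.e.\ with a pair of $C^{2,1}$ functions satisfying the differential equations and boundary conditions in \eqref{P} pointwise. The remaining points form the relatively closed \emph{singular set} $S$. We set
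\[
S_m\defs\{(x,t)\in S:\mu(x)>m\}\qquad\text{for }m\ge0
\]
and write $\dimp$ for the Hausdorff dimension with respect to the parabolic metric
\[
\varrho((x,t),(y,\tau))\defs\max\{|x-y|,|t-\tau|^{1/2}\}.
\]
Space-time itself has dimension $n+2$. A negative upper bound for a dimension means that the set is empty.

\begin{thm}\label{main}
Assume \eqref{YFcond} and \eqref{data}, set $p\defs\frac{\kappa s}{s+1}$, and suppose that
\[
\kappa>\frac{2n+4}{n+3}\qquad\text{or}\qquad p>\frac n2.
\]
Then the singular set of every limit solution of \eqref{P} has Lebesgue measure zero. More precisely:
\begin{enumerate}
\item[(i)] If $\frac{2n+4}{n+3}<\kappa\le2$, then
\begin{equation}\label{d}
\dimp S_0\le d\defs n-2+\frac{4n(2-\kappa)}{3\kappa-4}<n+2.
\end{equation}
\item[(ii)] If $\kappa=2$, then
\[
\dimp S_m\le n-2-\delta(m)\qquad\text{for all }m>0,
\]
where $\delta(m)>0$ depends only on $m$ and $\Omega$, and $\delta(m)\to\infty$ as $m\to\infty$.
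\item[(iii)] If $\kappa>2$, then $S_0=\emptyset$.
\item[(iv)] If $\kappa\le2$ and $p>\frac n2$, then $S\subset\Ombar\times\Sigma$ for a relatively closed set $\Sigma\subset(0,\infty)$ with
\[
\mathcal H^\theta(\Sigma)=0,\qquad\theta\defs1-\kappa+\frac{n\kappa}{2p}\in(0,1).
\]
If $\mu>0$ in $\Ombar$ and $\kappa<n$, this also holds with $p\defs\kappa$.
\end{enumerate}
\end{thm}

For positive coefficients, and in particular for constant ones, this gives the following.

\begin{cor}\label{cor:pos}
Let $\mu>0$ in $\Ombar$ and
\begin{equation}\label{range}
\kappa>\min\left\{\frac n2,\frac{2n+4}{n+3}\right\}.
\end{equation}
For all initial data as in \eqref{data}, problem \eqref{P} has a global generalized solution which is classical on a relatively open subset of $\Ombar\times(0,\infty)$ of full measure. If $\kappa=2$ and $n\ge3$, then $\dimp S<n-2$, and the set of singular times has Hausdorff dimension less than $\frac{n-2}2$.
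\end{cor}

Condition \eqref{range} reads $\kappa>1$ for $n=2$ and $\kappa>\frac32$ for $n=3$, and it admits subquadratic degradation in every dimension. For $\kappa=2$ and $n=4$, almost every time is free of singularities. Our estimates also restrict where a classical solution can first blow up.

\begin{cor}\label{cor:blowup}
Let $n\ge3$, $\kappa=2$ and $\mu>0$ in $\Ombar$. If a nonnegative classical solution of \eqref{P} blows up at a finite time $T$, then its blow-up set
\[
\mathcal B\defs\{x\in\Ombar: u\text{ is unbounded in every neighborhood of }(x,T)\}
\]
has Hausdorff dimension less than $n-2$.
\end{cor}

\begin{rem}
For $n=3$, arbitrarily weak quadratic degradation therefore excludes blow-up along a curve. Without degradation, blow-up on a ring does occur in the parabolic--elliptic system \cite{HNS}.
\end{rem}

\begin{rem}
For $n=2$, \eqref{YFcond} implies $p>1$, so Theorem~\ref{main} covers the whole planar range of \cite{YF}. It also covers $\mu(x)=|x|^\alpha$ with $0\le\alpha<2$ and $\kappa=2$ in all dimensions. Part (ii) shows that there are no singular points where $\mu$ exceeds a threshold depending only on $\Omega$. For $n=2$ this threshold is $0$, in agreement with \cite{FLM24}. The weak solutions of \cite{L15} are covered too, see Remark~\ref{rem:lankeit}.
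\end{rem}

\begin{rem}
For $\kappa=2$ and constant $\mu$, the leading part of \eqref{P},
\[
u_t=\Delta u-\nabla\cdot(u\nabla v)-\mu u^2,\qquad v_t=\Delta v+u,
\]
is invariant under $(u,v)\mapsto(r^2u(rx,r^2t),v(rx,r^2t))$, and $n-2$ is the scaling dimension of $\iint u^2$. For $n\ge5$ and $0<\mu<\frac13$, this system has the stationary distributional solution
\[
u=\frac{3a}{|x'|^2},\qquad v=-a\ln|x'|,\qquad\text{where }a=\frac2{1-3\mu}\text{ and }x'=(x_1,\dots,x_5).
\]
It is singular at every time, on a set of parabolic dimension $n-3$. This suggests that for small $\mu$ the exponent $n-2$ cannot be lowered by more than one, and that localization in space is unavoidable in high dimensions. We do not claim that such singularities occur in limit solutions.
\end{rem}

\begin{rem}
For $n\ge3$, we do not know whether solutions are almost everywhere classical when $\kappa>1$ violates \eqref{range}. We do not claim that \eqref{d} is optimal, and we make no assertion about generalized solutions which do not arise by approximation.
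\end{rem}

\paragraph{Main ideas.}
The core of the paper is a local regularity criterion, Lemma~\ref{lem:epsreg}: if $\iint u^\kappa$ is small enough on a cylinder of radius $r$, and the larger concentric cylinders do not carry too much mass, then $u\le2r^{-2}$ on a smaller cylinder. We prove it by De Giorgi's iteration, whose use for partial regularity goes back to Vasseur \cite{Vas}; see also \cite{GGIV}.

For $\kappa<2$, testing with a power $u^{q}$ produces a chemotactic term of order $u^{q+2}$, which the degradation cannot absorb. We test instead with a bounded function of $u$ which is constant outside a strip between two levels, as is customary for equations with $L^1$ data \cite{BG}. Then $\Delta v$ is multiplied only by a bounded factor, and the two dissipative mechanisms have separate tasks. Diffusion acts inside the strip and gives a superlinear estimate for the \emph{measure} of the next superlevel set. Degradation controls the \emph{integral of $u^\kappa$} over that set, but only with the small weight $r^{4-2\kappa}$. The first gain compensates for the second loss, and their balance determines $d$. The condition $\kappa>\frac{2n+4}{n+3}$ comes from the transport of dense aggregates across the cutoff.

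For (ii), we combine this criterion with a local gain of integrability (Lemma~\ref{lem:higher}), which adapts the localized maximal regularity argument of \cite{FLM24}. Part (iv) is independent of the criterion and follows the classical reasoning of \cite{Leray,Scheffer}, used for chemotaxis--fluid systems in \cite{F24}. The proofs are completed in Section~\ref{sec:proof}.

\section{Generalized solutions and their approximation}\label{sec:concept}
We use the solution concept of \cite[Definition~2.1]{YF}, which originates in \cite{W15}. Unless indicated otherwise, $\iint$ denotes integration over $\Omega\times(0,\infty)$.

\begin{defn}
Nonnegative functions $u\in L^1_{\rm loc}(\Ombar\times[0,\infty))$ and $v\in L^2_{\rm loc}([0,\infty);W^{1,2}(\Omega))$ with $\nabla\ln(u+1)\in L^2_{\rm loc}(\Ombar\times[0,\infty))$ form a \emph{global generalized solution} of \eqref{P} if $v$ solves its initial-boundary value problem weakly, if
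\[
\intom u(\cdot,T)\le\intom u_0+\int_0^T\!\!\intom(\lambda u-\mu u^\kappa)\qquad\text{for a.e.\ }T>0,
\]
and if every nonnegative $\varphi\in C_c^\infty(\Ombar\times[0,\infty))$ satisfies
\begin{multline*}
-\iint\ln(u+1)\varphi_t-\intom\ln(u_0+1)\varphi(\cdot,0)\\
\ge\iint\Big(\nabla\ln(u+1)-\frac{u\nabla v}{u+1}\Big)\cdot\big(\varphi\nabla\ln(u+1)-\nabla\varphi\big)+\iint\frac{\lambda u-\mu u^\kappa}{u+1}\varphi.
\end{multline*}
\end{defn}

For $\eps\in(0,1)$, let $f_\eps\in C_c^\infty([0,\infty))$ satisfy $0\le f_\eps(\eta)\le\eta$ for all $\eta\ge0$ and $f_\eps(\eta)=\eta$ for $\eta\le\frac1\eps$. Consider
\begin{equation}\label{Peps}
\begin{cases}
u_{\eps t}=\Delta\ue-\nabla\cdot(f_\eps(\ue)\nabla\ve)+\lambda\ue-\mu\ue^\kappa&\text{in }\Omega\times(0,\infty),\\
v_{\eps t}=\Delta\ve-\ve+\ue&\text{in }\Omega\times(0,\infty),\\
\partial_\nu\ue=\partial_\nu\ve=0&\text{on }\partial\Omega\times(0,\infty),\\
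\ue(\cdot,0)=u_{\eps0},\ \ve(\cdot,0)=v_{\eps0}&\text{in }\Omega.
\end{cases}
\end{equation}
The following is proved in \cite[Lemma~2.3, Lemma~3.8 and Section~4]{YF}.

\begin{lem}\label{lem:YF}
Assume \eqref{YFcond} and \eqref{data}. Let the nonnegative functions $u_{\eps0},v_{\eps0}\in C^\infty(\Ombar)$ satisfy $u_{\eps0}\to u_0$ in $L^1(\Omega)$ and $v_{\eps0}\to v_0$ in $L^q(\Omega)$ for all $q<\infty$. Then \eqref{Peps} has a unique global classical solution, and this solution is nonnegative. Along some sequence $\eps=\eps_k\searrow0$, the pairs $(\ue,\ve)$ converge a.e.\ to a global generalized solution of \eqref{P}.
\end{lem}

These limits are the limit solutions of Theorem~\ref{main}. From now on, $\eps$ runs through a fixed null sequence, and $(\ue,\ve)$ are nonnegative global classical solutions of \eqref{Peps} whose initial data are bounded in $L^1(\Omega)$. Our a priori estimates do not require \eqref{YFcond}. With $\lambda_1\defs\|\lambda\|_{L^\infty(\Omega)}$ we have
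\begin{equation}\label{sub}
u_{\eps t}\le\Delta\ue-\nabla\cdot(f_\eps(\ue)\nabla\ve)+\lambda_1\ue-\mu\ue^\kappa,
\end{equation}
and integrating this gives
\begin{equation}\label{mass}
\sup_{t\in(0,T)}\intom\ue(\cdot,t)+\int_0^T\!\!\intom\mu\ue^\kappa\le C(T)\qquad\text{for all }T>0\text{ and all }\eps.
\end{equation}
We write $Q_r(z_0)\defs\{z\in\Ombar\times(0,\infty):\varrho(z,z_0)<r\}$. The set which we actually estimate is
\[
S^*\defs\Big\{z_0\in\Ombar\times(0,\infty):\ \lim_{\eps\to0}\|\ue\|_{L^\infty(Q_r(z_0))}=\infty\text{ for all }r>0\Big\}.
\]
It is relatively closed, and $z_0\notin S^*$ precisely if some subsequence of $(\ue)$ is uniformly bounded near $z_0$. We will see in Lemma~\ref{lem:classical} that $S\subset S^*$.

We close this section with some linear theory. With $\ure^{t\Delta}$ denoting the Neumann heat semigroup, let
\[
V[g](\cdot,t)\defs\int_0^t\ure^{(t-\tau)(\Delta-1)}g(\cdot,\tau)\,\mathrm d\tau,
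\qquad\text{so that}\qquad \ve=\ure^{t(\Delta-1)}v_{\eps0}+V[\ue].
\]
By maximal Sobolev regularity \cite{HP}, $V$ maps $L^{q_1}((0,\infty);L^{q_2}(\Omega))$ boundedly into $L^{q_1}((0,\infty);W^{2,q_2}(\Omega))$ for $q_1,q_2\in(1,\infty)$. In particular, for $q\in(1,\infty)$,
\begin{equation}\label{maxreg}
\|\Delta V[g]\|_{L^q(\Omega\times(0,\infty))}\le K_q\|g\|_{L^q(\Omega\times(0,\infty))}.
\end{equation}
We let $K_q$ be the best constant. It is locally bounded in $q$ by the Riesz--Thorin theorem. Maximal regularity and the parabolic Sobolev embedding \cite[Lemma~II.3.3]{LSU} also give, for $T>0$,
\begin{equation}\label{sob}
\big\||V[g]|+|\nabla V[g]|\big\|_{L^{\tilde q}(\Omega\times(0,T))}\le C\|g\|_{L^q(\Omega\times(0,T))}
\quad\text{if }1<q\le\tilde q<\infty,\ \frac1q-\frac1{\tilde q}\le\frac1{n+2}.
\end{equation}
The kernel $G$ of $\ure^{t(\Delta-1)}$ satisfies the Gaussian bounds $|D_x^kG(x,y,t)|\le Ct^{-\frac{n+k}2}\ure^{-\frac{|x-y|^2}{Ct}}$ for $k\le2$, $x,y\in\Ombar$ and $t\in(0,T)$, see \cite{EI,Mora}. Hence, for $z=(x,t)$ and $z'=(y,\tau)$ with $0\le\tau<t<T$,
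\begin{equation}\label{kernel}
(G+|\nabla_xG|)(x,y,t-\tau)\le\frac C{\varrho(z,z')^{n+1}},\qquad
|\Delta_xG(x,y,t-\tau)|\le\frac C{\varrho(z,z')^{n+2}}.
\end{equation}
Integrating the first of these bounds shows that
\begin{equation}\label{bddsource}
|V[g]|+|\nabla V[g]|\le Cr\|g\|_{L^\infty}\quad\text{in }\Ombar\times(0,T)\qquad\text{if $g$ vanishes outside some }Q_r(z_0).
\end{equation}

\section{A priori estimates}\label{sec:apriori}
In this section, the first equation in \eqref{Peps} enters only through \eqref{sub}. Once a point $z_0=(x_0,t_0)\in\Ombar\times(0,\infty)$ is fixed, we abbreviate $Q_r\defs Q_r(z_0)$ and $T\defs t_0+1$, and constants may depend on $z_0$.

We start with a family of cutoff functions. They have to satisfy the Neumann condition, as in \cite{BFLM,FLM24}, and we need their dependence on the scale.

\begin{lem}\label{lem:cutoff}
For each $z_0$ there are $r_0\in(0,1)$ with $8r_0^2\le t_0$, $c\in(0,1)$ and $C>0$ with the following property. For every $r\le r_0$ there are relatively open sets
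\[
Q_r\supset Q^0\supset Q^1\supset\dots\supset Q_{r/5}
\]
and functions $\xi_j\in C_c^\infty(\Ombar\times(0,\infty);[0,1])$, $j\in\N_0$, such that $\partial_\nu\xi_j=0$ on $\partial\Omega$, $\xi_j=1$ in $Q^{j+1}$,
\[
Q_{c2^{-j}r}(z)\subset Q^j\quad\text{for all }z\in\supp\xi_j,
\qquad\text{and}\qquad
r|\nabla\xi_j|+r^2|\Delta\xi_j|+r^2|\partial_t\xi_j|\le C4^j.
\]
\end{lem}
\begin{proof}
If $x_0\in\Omega$, let $\Psi(x)\defs|x-x_0|^2$. If $x_0\in\partial\Omega$, let
\[
\Psi(x)\defs2|\pi(x)-x_0|^2+2|x-\pi(x)|^2,
\]
where $\pi$ is the nearest point projection onto $\partial\Omega$. In both cases, for small $r_0$ the function $\Psi$ is smooth on $\overline{B_{2r_0}(x_0)}$ and satisfies there
\[
|x-x_0|^2\le\Psi\le10|x-x_0|^2,\qquad|\nabla\Psi|\le c_1|x-x_0|,\qquad|D^2\Psi|\le c_1.
\]
Moreover, $\partial_\nu\Psi=0$ on $\partial\Omega\cap B_{2r_0}(x_0)$, because either this set is empty or $\pi$ is constant along normals.

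On $Q_{2r}$ put $\psi\defs r^{-2}\Psi(x)+r^{-4}(t-t_0)^2$. Let $\ell_j\defs\frac12(1+2^{-j})$ and $Q^j\defs\{z\in Q_{2r}:\psi(z)<\ell_j\}$. These sets are nested as claimed. Choose a smooth $\chi_j\colon\R\to[0,1]$ which equals $1$ on $(-\infty,\ell_{j+1}]$, vanishes on $[\ell_j-2^{-j-3},\infty)$ and satisfies $|\chi_j'|+|\chi_j''|\le c_24^j$. Set $\xi_j\defs\chi_j(\psi)$, extended by zero. The bounds for the derivatives follow from the chain rule. The inclusion $Q_{c2^{-j}r}(z)\subset Q^j$ follows from $|\psi(z)-\psi(z')|\le c_3r^{-1}\varrho(z,z')$ in $Q_{2r}$.
\end{proof}

The next lemma provides the inequality on which our local estimates rest.

\begin{lem}\label{lem:test}
Let $\Phi\in C^1([0,\infty))$ satisfy $\Phi(0)=0$, and let $\Phi'$ be nonnegative, nondecreasing and locally Lipschitz. Set $P(\eta)\defs\int_0^\eta\tilde\eta\,\Phi''(\tilde\eta)\,\mathrm d\tilde\eta$. If $0\le\varphi\in C_c^2(\Ombar\times(0,\infty))$ and $\partial_\nu\varphi=0$ on $\partial\Omega$, then for all $t>0$ and all $\eps$,
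\begin{multline}\label{test}
\intom(\Phi(\ue)\varphi)(\cdot,t)+\int_0^t\!\!\intom\Phi''(\ue)|\nabla\ue|^2\varphi+\int_0^t\!\!\intom\mu\ue^\kappa\Phi'(\ue)\varphi\\
\le\iint P(\ue)|\Delta\ve|\varphi+\iint\ue\Phi'(\ue)\big(|\varphi_t|+|\Delta\varphi|+\lambda_1\varphi+|\nabla\ve||\nabla\varphi|\big).
\end{multline}
\end{lem}
\begin{proof}
Let $P_\eps(\eta)\defs\int_0^\eta f_\eps\Phi''$. We multiply \eqref{sub} by $\Phi'(\ue)\varphi$ and integrate by parts, using $f_\eps(\ue)\Phi''(\ue)\nabla\ue=\nabla P_\eps(\ue)$ and the Neumann conditions for $\ue$, $\ve$ and $\varphi$. This yields
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\intom\Phi(\ue)\varphi+\intom\Phi''(\ue)|\nabla\ue|^2\varphi+\intom\mu\ue^\kappa\Phi'(\ue)\varphi
\le\intom\Phi(\ue)(\varphi_t+\Delta\varphi)+\lambda_1\intom\ue\Phi'(\ue)\varphi\\
-\intom P_\eps(\ue)\varphi\Delta\ve+\intom\big(f_\eps(\ue)\Phi'(\ue)-P_\eps(\ue)\big)\nabla\ve\cdot\nabla\varphi.
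\end{multline*}
We have $0\le P_\eps\le P$, and each of $\Phi(\eta)$, $P(\eta)$ and $f_\eps(\eta)\Phi'(\eta)$ lies in $[0,\eta\Phi'(\eta)]$. An integration in time gives \eqref{test}.
\end{proof}

The signal inside a cylinder also depends on the cells outside it. We control their influence under the assumption
\begin{equation}\label{tail}
\iint_{Q_R\cap\{t<T\}}\ue\le LR^n\qquad\text{for all }R\ge r.
\end{equation}
By \eqref{mass}, for \emph{fixed} $r$ this holds with some $L$ independent of $\eps$.

\begin{lem}\label{lem:far}
For each $z_0$ and $L>0$ there is $C>0$ such that, whenever $r\le r_0$ and $\eps$ satisfy \eqref{tail}, the functions $h_j\defs\ve-V[\ue\one_{Q^j}]$, $j\in\N_0$, fulfill
\[
r|h_j|+r|\nabla h_j|+r^2|\Delta h_j|\le C2^{(n+2)j}\qquad\text{in }\supp\xi_j.
\]
\end{lem}
\begin{proof}
We have $h_j=\ure^{t(\Delta-1)}v_{\eps0}+V[\ue(1-\one_{Q^j})]$. Let $z=(x,t)\in\supp\xi_j$. As $t\ge\frac{t_0}2$ and $(v_{\eps0})$ is bounded in $L^1(\Omega)$, the first summand, its gradient and its Laplacian are bounded by \eqref{kernel}. The source in the second summand vanishes on $Q_{c2^{-j}r}(z)$, so we may differentiate under the integral. For $k\in\{1,2\}$, a decomposition into $Q_{2r}$ and the sets $Q_{2^{i+1}r}\setminus Q_{2^ir}$, $i\ge1$, gives
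\[
\iint_{(\Omega\times(0,T))\setminus Q^j}\frac{\ue(z')}{\varrho(z,z')^{n+k}}\,\mathrm dz'
\le\frac{L(2r)^n}{(c2^{-j}r)^{n+k}}+\sum_{i\ge1}\frac{L(2^{i+1}r)^n}{(2^{i-1}r)^{n+k}}
\le c_12^{(n+2)j}r^{-k}.
\]
The claim follows from \eqref{kernel}.
\end{proof}

We can now carry out one step of the iteration. Given $z_0$, $r\le r_0$ and $\eps$, we set
\[
k_j\defs(2-2^{-j})r^{-2},\qquad A_j\defs Q^j\cap\{\ue>k_j\},
\]
and measure the decreasing sets $A_j$ by the scale-invariant quantities
\[
a_j\defs r^{-n-2}|A_j|\qquad\text{and}\qquad b_j\defs r^{2\kappa-n-2}\iint_{A_j}\ue^\kappa.
\]
The assumption $\kappa>\frac{2n+4}{n+3}$ says exactly that
\[
\sigma\defs\frac{n+3}{n+2}-\frac2\kappa>0.
\]
If $\mu(x_0)>0$, we decrease $r_0$ so that $\mu\ge\frac12\mu(x_0)$ in $\Ombar\cap B_{r_0}(x_0)$.

\begin{lem}\label{lem:step}
Let $\frac{2n+4}{n+3}<\kappa\le2$, $\mu(x_0)>0$ and $L>0$. There is $C>1$ such that, whenever $r\le r_0$ and $\eps$ satisfy \eqref{tail},
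\begin{equation}\label{step}
a_{j+1}^{\frac n{n+2}}+r^{4-2\kappa}b_{j+1}\le C^{j+1}\Big(a_j^{\frac{n+1}{n+2}}+b_j^{\frac2\kappa}a_j^\sigma\Big)\qquad\text{for all }j\in\N_0.
\end{equation}
\end{lem}
\begin{proof}
We write $X\lesssim Y$ if $X\le c_1^{j+1}Y$ with $c_1$ independent of $j$, $r$ and $\eps$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega\times(0,T))$. Let $e_j$ denote the bracket in \eqref{step}. Since $a_j\le2|B_1|$, we have $a_j\lesssim e_j$. Moreover,
\begin{equation}\label{geo}
b_j^{\frac1\kappa}a_j^{1-\frac1\kappa}=\Big(b_j^{\frac2\kappa}a_j^\sigma\Big)^{\frac12}\Big(a_j^{\frac{n+1}{n+2}}\Big)^{\frac12}\le e_j.
\end{equation}
We apply Lemma~\ref{lem:test} with
\[
\varphi\defs\xi_j^2\qquad\text{and}\qquad\Phi'(\eta)\defs\min\Big\{\frac{(\eta-k_j)_+}{k_{j+1}-k_j},1\Big\}.
\]
Both $\Phi'$ and $P$ vanish on $[0,k_j]$, and $P\le k_{j+1}\le2r^{-2}$. With $A\defs A_j\cap\supp\xi_j$, the right-hand side $I$ of \eqref{test} therefore satisfies
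\begin{equation}\label{I}
I\lesssim r^{-2}\iint_A(\ue+|\Delta\ve|)+r^{-1}\iint_A\ue|\nabla\ve|.
\end{equation}

\emph{Step 1: Estimating $I$.} We split the signal according to the cells producing it:
\[
\ve=V[g_1]+V[g_2]+h_j,\qquad g_1\defs\ue\one_{A_j},\quad g_2\defs\ue\one_{Q^j\setminus A_j}.
\]
Here $\|g_1\|_\kappa=r^{\frac{n+2}\kappa-2}b_j^{1/\kappa}$ and $0\le g_2\le2r^{-2}\one_{Q_r}$, so that $\|g_2\|_{n+2}\lesssim r^{-1}$. H\"older's inequality, \eqref{maxreg} and Lemma~\ref{lem:far} give
\begin{align*}
\iint_A\big(\ue+|\Delta V[g_1]|\big)&\lesssim\|g_1\|_\kappa|A_j|^{1-\frac1\kappa}=r^nb_j^{\frac1\kappa}a_j^{1-\frac1\kappa},\\
\iint_A|\Delta V[g_2]|&\lesssim\|g_2\|_{n+2}|A_j|^{\frac{n+1}{n+2}}\lesssim r^na_j^{\frac{n+1}{n+2}},\\
\iint_A|\Delta h_j|&\lesssim r^{-2}|A_j|=r^na_j.
\end{align*}
In view of \eqref{geo}, all three are $\lesssim r^ne_j$. By \eqref{bddsource} and Lemma~\ref{lem:far},
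\[
\iint_A\ue\big(|\nabla V[g_2]|+|\nabla h_j|\big)\lesssim r^{-1}\iint_A\ue\lesssim r^{n-1}e_j.
\]
For the remaining term let $\frac1{\tilde\kappa}\defs\frac1\kappa-\frac1{n+2}$. Then $\frac1\kappa+\frac1{\tilde\kappa}+\sigma=1$, and \eqref{sob} shows that
\[
\iint_A\ue|\nabla V[g_1]|\le\|g_1\|_\kappa\|\nabla V[g_1]\|_{\tilde\kappa}|A_j|^\sigma\lesssim\|g_1\|_\kappa^2|A_j|^\sigma=r^{n-1}b_j^{\frac2\kappa}a_j^\sigma.
\]
Inserting these estimates into \eqref{I}, we obtain $I\lesssim r^{n-2}e_j$.

\emph{Step 2: Using the degradation.} On $A_{j+1}$ we have $\Phi'(\ue)\varphi=1$ and $\mu\ge\frac12\mu(x_0)$. Thus \eqref{test} implies
\[
r^{n+2-2\kappa}b_{j+1}\lesssim I\lesssim r^{n-2}e_j,\qquad\text{that is,}\qquad r^{4-2\kappa}b_{j+1}\lesssim e_j.
\]

\emph{Step 3: Using the diffusion.} Let $w\defs\Phi'(\ue)$. As $k_{j+1}-k_j=2^{-j-1}r^{-2}$, we have
\[
\Phi(\ue)\ge2^{-j-2}r^{-2}w^2\qquad\text{and}\qquad\Phi''(\ue)|\nabla\ue|^2=2^{-j-1}r^{-2}|\nabla w|^2\quad\text{a.e.}
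\]
Also $\iint w^2(\xi_j^2+|\nabla\xi_j|^2)\lesssim r^{-2}|A_j|\lesssim r^ne_j$. Hence \eqref{test} gives
\[
\sup_{t>0}\intom(w\xi_j)^2+\int_0^\infty\|w\xi_j\|_{W^{1,2}(\Omega)}^2\lesssim r^ne_j.
\]
Since $w\xi_j=1$ on $A_{j+1}$, the Gagliardo--Nirenberg inequality on $\Omega$ yields
\[
|A_{j+1}|\le\iint(w\xi_j)^{2+\frac4n}\lesssim\Big(\sup_{t>0}\intom(w\xi_j)^2\Big)^{\frac2n}\int_0^\infty\|w\xi_j\|_{W^{1,2}(\Omega)}^2\lesssim r^{n+2}e_j^{\frac{n+2}n}.
\]
This means $a_{j+1}^{n/(n+2)}\lesssim e_j$, and \eqref{step} follows.
\end{proof}

If $\kappa<2$, the weight $r^{4-2\kappa}$ in \eqref{step} degenerates at small scales. We make up for this by using only a part of the factor $b_j^{2/\kappa}$ in the iteration and bounding the rest by its initial value. This leads to our regularity criterion.

\begin{lem}\label{lem:epsreg}
Let $\frac{2n+4}{n+3}<\kappa\le2$, $\mu(x_0)>0$, $L>0$ and $\gamma>d$, with $d$ as in \eqref{d}. There is $r_1\in(0,r_0]$ such that, whenever $r\le r_1$ and $\eps$ satisfy \eqref{tail} and
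\[
\iint_{Q_r}\ue^\kappa\le r^\gamma,
\]
we have $\ue\le2r^{-2}$ in $Q_{r/5}$.
\end{lem}
\begin{proof}
The numbers
\[
\alpha_1\defs\frac{3\kappa-4}{n\kappa}\in\Big(0,\frac1n\Big]\qquad\text{and}\qquad\alpha_2\defs\frac{2n+4-3\kappa}{n\kappa}>0
\]
satisfy
\begin{equation}\label{exponents}
\alpha_1+\alpha_2=\frac2\kappa,\qquad\alpha_2+\frac{n+2}n\sigma=1,\qquad d=n+2-2\kappa+(4-2\kappa)\frac{\alpha_2}{\alpha_1}.
\end{equation}
Let $\omega\defs\gamma-(n+2-2\kappa)$. Then $\gamma>d$ means $\omega\alpha_1>(4-2\kappa)\alpha_2$. In particular $\omega>0$, and we can fix $\vartheta\in(0,\alpha_1)$ with
\begin{equation}\label{theta}
\omega(\alpha_1-\vartheta)\ge(4-2\kappa)(\alpha_2+\vartheta).
\end{equation}
The sequences $(a_j)$ and $(b_j)$ are nonincreasing, and $a_0\le b_0\le r^\omega$ because $\ue>r^{-2}$ on $A_0$. Hence
\[
E_j\defs a_j^{\frac n{n+2}}+r^{4-2\kappa}b_j\le E_0\le2r^{\frac{n\omega}{n+2}}\le1
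\]
if $r_1$ is small. From $b_j\le r^\omega$, $b_j\le r^{2\kappa-4}E_j$ and $a_j\le E_j^{(n+2)/n}$, together with \eqref{exponents} and \eqref{theta}, we get
\[
b_j^{\frac2\kappa}a_j^\sigma=b_j^{\alpha_1-\vartheta}\,b_j^{\alpha_2+\vartheta}\,a_j^\sigma
\le r^{\omega(\alpha_1-\vartheta)-(4-2\kappa)(\alpha_2+\vartheta)}E_j^{1+\vartheta}\le E_j^{1+\vartheta}.
\]
Moreover, $a_j^{(n+1)/(n+2)}\le E_j^{1+1/n}\le E_j^{1+\vartheta}$. Lemma~\ref{lem:step} thus provides $c_1>1$, independent of $r$ and $\eps$, with
\[
E_{j+1}\le c_1^{j+1}E_j^{1+\vartheta}\qquad\text{for all }j\in\N_0.
\]
If $r_1$ is so small that $E_0\le c_1^{-1/\vartheta-1/\vartheta^2}$, induction gives $E_j\le c_1^{-j/\vartheta}E_0\to0$. The set $Q_{r/5}\cap\{\ue>2r^{-2}\}$ is contained in every $A_j$, so it is a null set. By continuity of $\ue$ it is empty.
\end{proof}

For $\kappa=2$, the degradation yields more than the local $L^2$ bound contained in \eqref{mass}. This will give the strict inequality in the dimension estimate.

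\begin{lem}\label{lem:higher}
Let $\kappa=2$, $m>0$, $D\defs\{x\in\Ombar:\mu(x)>m\}$ and
\[
q(m)\defs\sup\Big\{\bar q\in(2,2+m]:\ \frac{q-2}{q-1}K_q<m\text{ for all }q\in[2,\bar q]\Big\}.
\]
Then $q(m)>2$, $q(m)\to\infty$ as $m\to\infty$, and $(\ue)$ is bounded in $L^q_{\rm loc}(D\times(0,\infty))$ for all $q\in[2,q(m))$.
\end{lem}
\begin{proof}
The first two claims hold because $K_q$ is locally bounded. The third holds for $q=2$ by \eqref{mass}. It therefore suffices to pass from an exponent $q_0\ge2$ to any $q\in(q_0,q(m))$ with $\frac1{q_0}-\frac1q\le\frac1{n+2}$.

Fix $z_0\in D\times(0,\infty)$ and $r\le r_0$ with $\overline{Q_r}\subset D\times(0,\infty)$. Since $\ve=V[\ue\one_{Q^0}]+h_0$, the $L^{q_0}$ bound, \eqref{sob} and Lemma~\ref{lem:far} show that
\begin{equation}\label{vloc}
(\ve)\text{ and }(\nabla\ve)\text{ are bounded in }L^q(\supp\xi_0).
\end{equation}
Put $\zeta\defs\xi_0^2$, $U\defs\ue+1$ and $X\defs\|\zeta U\|_{L^q(\Omega\times(0,\infty))}\in(0,\infty)$. As $\partial_\nu\zeta=0$,
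\[
\zeta\ve=V\big[\zeta\ue+(\zeta_t-\Delta\zeta)\ve-2\nabla\zeta\cdot\nabla\ve\big].
\]
Thus \eqref{maxreg} and \eqref{vloc} give $\|\zeta\Delta\ve\|_{L^q(\Omega\times(0,\infty))}\le K_qX+c_1$. Here and below, the constants do not depend on $\eps$.

We now apply Lemma~\ref{lem:test} with $\Phi'(\eta)\defs(\eta+1)^{q-2}$ and $\varphi\defs\zeta^q=\xi_0^{2q}$. Then
\[
P(\ue)\le\frac{q-2}{q-1}U^{q-1},\qquad\ue^2\Phi'(\ue)\ge U^q-2U^{q-1},\qquad
\varphi+|\varphi_t|+|\nabla\varphi|+|\Delta\varphi|\le c_2\zeta^{q-1}.
\]
Using \eqref{test}, H\"older's inequality and \eqref{vloc}, we find
\[
mX^q\le\frac{q-2}{q-1}\iint(\zeta U)^{q-1}\zeta|\Delta\ve|+c_3\iint(\zeta U)^{q-1}(1+|\nabla\ve|)
\le\frac{q-2}{q-1}K_qX^q+c_4X^{q-1}.
\]
As $q<q(m)$, this bounds $X$. Since $\zeta=1$ in $Q_{r/5}$, the proof is complete.
\end{proof}

Our last estimate is global in space and does not require $\mu$ to be positive anywhere. It is a quantitative form of the local existence theory.

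\begin{lem}\label{lem:short}
Let $p\in(\frac n2,n)$, $q\defs\frac{np}{n-p}$, $b\defs1-\frac n{2p}$ and
\[
N_\eps(t)\defs\|\ue(\cdot,t)\|_{L^p(\Omega)}+\|\nabla\ve(\cdot,t)\|_{L^q(\Omega)}.
\]
There is $c>0$, and for each $\tau\in(0,\frac13)$ there is $C(\tau)>0$, such that for all $t_1>0$ and all $\eps$,
\[
N_\eps(t_1)\le c\tau^{-b}\qquad\text{implies}\qquad\ue\le C(\tau)\quad\text{in }\Ombar\times(t_1+\tfrac\tau2,t_1+3\tau).
\]
\end{lem}
\begin{proof}
We use the following semigroup estimates for $t\in(0,1)$, see \cite[Lemma~1.3]{W10b}. Let $1<q_1\le q_2\le\infty$ and $a\defs\frac n2(\frac1{q_1}-\frac1{q_2})$. As an operator from $L^{q_1}$ to $L^{q_2}$, $\ure^{t\Delta}$ has norm at most $Ct^{-a}$, while $\nabla\ure^{t\Delta}$ and $\ure^{t\Delta}\nabla\cdot$ have norm at most $Ct^{-\frac12-a}$. Moreover, $\|\nabla\ure^{t\Delta}w\|_{L^q(\Omega)}\le C\|\nabla w\|_{L^q(\Omega)}$ for $2\le q<\infty$.

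Note that $q>n\ge2$ and $b=\frac12-\frac n{2q}$. We shift $t_1$ to $0$ and put $N\defs c\tau^{-b}$. By \eqref{sub} and the positivity of the semigroup,
\begin{equation}\label{duhamel}
0\le\ue(\cdot,t)\le\ure^{t(\Delta+\lambda_1)}\ue(\cdot,0)-\int_0^t\ure^{(t-t')(\Delta+\lambda_1)}\nabla\cdot\big(f_\eps(\ue)\nabla\ve\big)(\cdot,t')\,\mathrm dt'.
\end{equation}
Let
\[
M_1(t)\defs\sup_{0\le t'\le t}\sqrt{t'}\,\|\ue(\cdot,t')\|_{L^q(\Omega)},\qquad M_2(t)\defs\sup_{0\le t'\le t}\|\nabla\ve(\cdot,t')\|_{L^q(\Omega)}.
\]
We estimate the flux in \eqref{duhamel} in $L^{q/2}(\Omega)$ and use the variation-of-constants formula for $\ve$. This gives
\[
M_1(t)\le c_1N+c_1t^bM_1(t)M_2(t),\qquad M_2(t)\le c_1(N+M_1(t))\qquad\text{for }t\le3\tau.
\]
Choose $c$ such that $3^bc\,c_1^2(1+2c_1)\le\frac13$. Then $M_1(t)\le2c_1N$ implies $M_1(t)\le\frac32c_1N$. As $M_1$ is continuous and $M_1(0)=0$, we conclude that $M_1(3\tau)\le2c_1N$.

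Hence $\ue$ and $\nabla\ve$ are bounded in $L^q(\Omega)$ for $t\in[\frac\tau6,3\tau]$, in terms of $\tau$ only. Because $\frac12+\frac n{2q}<1$, the formula for $\ve$, started at time $\frac\tau6$, bounds $\nabla\ve$ in $L^\infty(\Omega)$ for $t\in[\frac\tau3,3\tau]$. The flux is then bounded in $L^q(\Omega)$, and \eqref{duhamel}, started at time $\frac\tau3$, bounds $\ue$ in $L^\infty(\Omega)$ for $t\in[\frac\tau2,3\tau]$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
It remains to turn these estimates into bounds for the size of $S$. We first check that local boundedness of the approximations is enough for regularity.

\begin{lem}\label{lem:classical}
If $(\ue,\ve)\to(u,v)$ a.e.\ in $\Omega\times(0,\infty)$, then $S\subset S^*$.
\end{lem}
\begin{proof}
Let $z_0\notin S^*$. Along a subsequence, $(\ue)$ is bounded in $L^\infty(Q_r)$ for some $r\le r_0$, and so $f_\eps(\ue)=\ue$ in $Q_r$ for small $\eps$. Let $\xi\defs\xi_0$. By \eqref{bddsource} and Lemma~\ref{lem:far}, $\ve$ and $\nabla\ve$ are uniformly bounded on $\supp\xi$. The function $w_\eps\defs\xi\ue$ vanishes for small times and solves
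\[
w_{\eps t}=\nabla\cdot(\nabla w_\eps-F_\eps)+g_\eps\quad\text{in }\Omega\times(0,\infty),\qquad(\nabla w_\eps-F_\eps)\cdot\nu=0\quad\text{on }\partial\Omega\times(0,\infty),
\]
where
\[
F_\eps\defs\ue(\xi\nabla\ve+2\nabla\xi)\qquad\text{and}\qquad g_\eps\defs\ue(\xi_t+\Delta\xi+\nabla\xi\cdot\nabla\ve)+\xi(\lambda\ue-\mu\ue^\kappa)
\]
are uniformly bounded. The H\"older estimate for bounded solutions of such problems \cite[Theorem~1.3]{PV} bounds $(\ue)$ in $C^{\beta',\beta'/2}(\overline{Q_{r/5}})$ for some $\beta'\in(0,\beta]$.

The local Schauder estimates up to the boundary \cite[Theorem~IV.10.1]{LSU} now bound $(\ve)$ in $C^{2+\beta',1+\beta'/2}(\overline{Q_{r/6}})$. Applied to
\[
u_{\eps t}=\Delta\ue-\nabla\ve\cdot\nabla\ue+(\lambda-\Delta\ve)\ue-\mu\ue^\kappa,
\]
they then bound $(\ue)$ in $C^{2+\beta',1+\beta'/2}(\overline{Q_{r/7}})$. By the Arzel\`a--Ascoli theorem, a further subsequence converges in $C^{2,1}(\overline{Q_{r/7}})$. Its limit agrees a.e.\ with $(u,v)$ and satisfies the equations and boundary conditions in \eqref{P}. Thus $z_0$ is regular.
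\end{proof}

\begin{rem}\label{rem:lankeit}
The weak solutions of \cite{L15} are obtained with $f_\eps(\eta)=\eta$ and an additional term $-\eps\ue^\ell$, for a large $\ell$, in the first equation. This term preserves \eqref{sub}, and in the proof of Lemma~\ref{lem:classical} it tends to zero in the relevant H\"older norm. Our results therefore hold for those solutions as well.
\end{rem}

Next, we show that the hypotheses of Lemma~\ref{lem:epsreg} can fail only on a small set.

\begin{lem}\label{lem:cover}
Let $\frac{2n+4}{n+3}<\kappa\le2$ and $q\ge\kappa$, and let $D\subset\{\mu>0\}$ be relatively open in $\Ombar$. If $(\ue)$ is bounded in $L^q_{\rm loc}(D\times(0,\infty))$, then
\[
\dimp\big(S^*\cap(D\times(0,\infty))\big)\le d_q\defs n+2-\frac q\kappa(n+2-d).
\]
\end{lem}
\begin{proof}
We pass to a subsequence, which can only enlarge $S^*$, such that $\ue^q$ converges weakly-$*$ to a Radon measure $\mathfrak m$ on $D\times(0,\infty)$. For $\gamma_1>d_q$ let
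\[
F\defs\Big\{z\in D\times(0,\infty):\ \mathfrak m\big(\overline{Q_R(z)}\big)>R^{\gamma_1}\text{ for arbitrarily small }R>0\Big\}.
\]
If $\gamma_1<0$, then $F$ is empty. If $\gamma_1>0$, Vitali's covering lemma covers the intersection of $F$ with any compact subset of $D\times(0,\infty)$ by cylinders $\overline{Q_{5R_i}(z_i)}$ with arbitrarily small radii, where the $\overline{Q_{R_i}(z_i)}$ are disjoint, lie in a fixed compact set and have $\mathfrak m$-measure greater than $R_i^{\gamma_1}$. Then $\sum_iR_i^{\gamma_1}$ is bounded, so $\dimp F\le\gamma_1$. It is therefore enough to show that no point $z_0\in(D\times(0,\infty))\setminus F$ belongs to $S^*$.

For such $z_0$ there is $R_0\le r_0$ with $\overline{Q_{R_0}}\subset D\times(0,\infty)$ and
\[
\limsup_{\eps\to0}\iint_{Q_R}\ue^q\le\mathfrak m\big(\overline{Q_R}\big)\le R^{\gamma_1}\qquad\text{for all }R\le R_0.
\]
Set $\gamma_2\defs\frac\kappa q\gamma_1+(n+2)(1-\frac\kappa q)$. Then $\gamma_2>d$, and $d\ge n+2-2\kappa$ by \eqref{exponents}. H\"older's inequality yields $c_1,c_2>0$, and for each $R\le R_0$ some $\eps(R)>0$, such that
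\begin{equation}\label{decay}
\iint_{Q_R}\ue^\kappa\le c_1R^{\gamma_2}\quad\text{and}\quad
\iint_{Q_R}\ue\le c_2R^{\frac{\gamma_2}\kappa+(n+2)(1-\frac1\kappa)}\le c_2R^n\qquad\text{for all }\eps<\eps(R).
\end{equation}
With $C(T)$ from \eqref{mass}, let $L\defs\max\{2^nc_2,\,TC(T)R_0^{-n}\}$. Fix $\gamma\in(d,\gamma_2)$, take $r_1$ from Lemma~\ref{lem:epsreg}, and choose $i\in\N$ so large that $r\defs2^{-i}R_0$ satisfies $r\le r_1$ and $c_1r^{\gamma_2}\le r^\gamma$.

For all sufficiently small $\eps$, \eqref{decay} holds for each of the finitely many radii $r,2r,\dots,R_0$. This gives \eqref{tail} for $R\in[r,R_0]$, and for $R>R_0$ it follows from \eqref{mass}. Lemma~\ref{lem:epsreg} shows that $\ue\le2r^{-2}$ in $Q_{r/5}$ for these $\eps$. Hence $z_0\notin S^*$.
\end{proof}

The main result now follows by combining the preceding lemmata.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(\ue,\ve)$ be the sequence from Lemma~\ref{lem:YF} which converges to the given limit solution. By Lemma~\ref{lem:classical}, we may replace $S$ by $S^*$ in all assertions.

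(i) By \eqref{mass}, Lemma~\ref{lem:cover} applies with $D=\{\mu>0\}$ and $q=\kappa$, and $d_\kappa=d$. The inequality $d<n+2$ is equivalent to $n(2-\kappa)<3\kappa-4$, that is, to $\kappa>\frac{2n+4}{n+3}$.

(ii) For $\kappa=2$ we have $d_q=n+2-2q$. By Lemma~\ref{lem:higher}, we may apply Lemma~\ref{lem:cover} with $D=\{\mu>m\}$ and any $q\in[2,q(m))$. This proves the claim with $\delta(m)\defs2q(m)-4$.

(iii) For each $M>0$ there is $c_M>0$ with $\eta^\kappa\ge M\eta^2-c_M\eta$ for all $\eta\ge0$. Thus \eqref{sub}, and with it \eqref{mass}, holds with $(\kappa,\mu,\lambda_1)$ replaced by $(2,M\mu,\lambda_1+c_M\|\mu\|_{L^\infty(\Omega)})$. The proof of (ii) for $S^*$ uses nothing else about the first equation. Fix $m$ with $\delta(m)>n-2$, which can be done independently of $M$. Then $S^*$ contains no point at which $M\mu>m$, and we let $M\to\infty$.

(iv) By H\"older's inequality,
\[
\|\ue(\cdot,t)\|_{L^p(\Omega)}^\kappa\le\Big(\intom\mu^{-s}\Big)^{\frac1s}\intom\mu\ue^\kappa(\cdot,t).
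\]
So $(\ue)$ is bounded in $L^\kappa_{\rm loc}([0,\infty);L^p(\Omega))$ by \eqref{mass}. If $\mu>0$ in $\Ombar$, this also holds for $p=\kappa$. In both cases considered, $p\in(\frac n2,n)$. Let $q$, $b$, $c$ and $N_\eps$ be as in Lemma~\ref{lem:short}. Maximal Sobolev regularity, the embedding $W^{2,p}(\Omega)\hookrightarrow W^{1,q}(\Omega)$ and \eqref{kernel} show that $(N_\eps)$ is bounded in $L^\kappa_{\rm loc}((0,\infty))$. Let $N$ be a weak limit of a subsequence in this space.

Let $\Sigma$ be the projection of $S^*$ onto the time axis. It is relatively closed because $\Ombar$ is compact. Let $t_0\in\Sigma$ and $0<\tau<\min\{\frac13,\frac{t_0}3\}$. If infinitely many $\eps$ admitted some $t_1\in(t_0-2\tau,t_0-\tau)$ with $N_\eps(t_1)\le c\tau^{-b}$, then Lemma~\ref{lem:short} would bound the corresponding $\ue$ uniformly in $\Ombar\times(t_0-\frac\tau2,t_0+\tau)$. This contradicts $t_0\in\Sigma$. Consequently $N\ge c\tau^{-b}$ a.e.\ in $(t_0-2\tau,t_0-\tau)$, and
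\[
\int_{t_0-2\tau}^{t_0+2\tau}N^\kappa\ge c^\kappa\tau^{1-\kappa b}=c^\kappa\tau^\theta.
\]
Here $\theta\in(0,1)$ because $b\in(0,\frac12)$ and $\kappa\le2$. For any locally integrable $g$ and $\theta\in(0,1)$, the set of points $t_0$ with $\limsup_{\tau\to0}\tau^{-\theta}\int_{t_0-\tau}^{t_0+\tau}|g|>0$ is $\mathcal H^\theta$-null \cite[Section~2.4.3]{EG}. Thus $\mathcal H^\theta(\Sigma)=0$.

Finally, $\{\mu=0\}$ is a null set by \eqref{YFcond}, and sets of parabolic dimension less than $n+2$ are Lebesgue null. So $|S|=0$ follows from (i) or (iii) if $\kappa>\frac{2n+4}{n+3}$, and from (iv) otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
Since $\mu$ is positive, $\intom\mu^{-s}<\infty$ for all $s>0$. As $s\to\infty$, we have $\frac{\kappa s}{s+1}\to\kappa$, while the lower bound for $\kappa$ in \eqref{YFcond} tends to
\[
\min\Big\{\frac{2n-2}n,\frac{2n+4}{n+4}\Big\}\le\min\Big\{\frac n2,\frac{2n+4}{n+3}\Big\}.
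\]
Hence Lemma~\ref{lem:YF} and Theorem~\ref{main} apply for large $s$. For $\kappa=2$ we use part (ii) with $0<m<\min\mu$. A cylinder of radius $r$ projects into a time interval of length $2r^2$, so the singular times form a set of dimension at most $\frac12\dimp S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
After a shift in time, we may assume $u_0,v_0\in C^2(\Ombar)$. Let $(\ue,\ve)$ solve \eqref{Peps} with $(u_{\eps0},v_{\eps0})=(u_0,v_0)$. As in \cite[Lemma~2.3]{YF}, these solutions are global, because $f_\eps$ has compact support and hence $M\ure^{\lambda_1t}$ is a supersolution of the first equation for large $M$. By uniqueness, $(\ue,\ve)=(u,v)$ as long as $u\le\frac1\eps$, and therefore $\mathcal B\times\{T\}\subset S^*$. Lemmata~\ref{lem:higher} and~\ref{lem:cover} give $\dimp S^*<n-2$. On a time slice, $\varrho$ is the Euclidean metric, which proves the claim.
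\end{proof}

\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{BFLM} T.~Black, M.~Fuest, J.~Lankeit, M.~Mizukami. Possible points of blow-up in chemotaxis systems with spatially heterogeneous logistic source. \emph{Nonlinear Anal. Real World Appl.} 73 (2023).
\bibitem{BG} L.~Boccardo, T.~Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.} 87 (1989).
\bibitem{CKN} L.~Caffarelli, R.~Kohn, L.~Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982).
\bibitem{CLWW} X.~Chen, S.~Li, L.~Wang, W.~Wang. Hausdorff measure for the singularity set of the 3D chemotaxis-Navier--Stokes equations. arXiv:2312.11224.
\bibitem{CLW} X.~Chen, S.~Li, W.~Wang. Partial regularity of solutions to the 3D chemotaxis-Navier--Stokes equations at the first blow-up time. arXiv:2207.04870.
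\bibitem{CY} Y.~Chen, J.~Yu. Global existence and partial regularity for the three-dimensional chemotaxis--Navier--Stokes system in a half-space. arXiv:2610.13613.
\bibitem{DL} M.~Ding, J.~Lankeit. Generalized solutions to a chemotaxis-Navier--Stokes system with arbitrary superlinear degradation. \emph{SIAM J. Math. Anal.} 54 (2022).
\bibitem{EI} S.~D.~Eidel'man, S.~D.~Ivasishen. Investigation of the Green matrix for a homogeneous parabolic boundary value problem. \emph{Trans. Moscow Math. Soc.} 23 (1970).
\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.
\bibitem{F24} M.~Fuest. Upper estimates for the Hausdorff dimension of the temporal singular set in chemotaxis-fluid systems. arXiv:2402.16582.
\bibitem{FLM24} M.~Fuest, J.~Lankeit, M.~Mizukami. Location of blow-up points in fully parabolic chemotaxis systems with spatially heterogeneous logistic source. arXiv:2406.11746.
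\bibitem{FLM26} M.~Fuest, J.~Lankeit, M.~Mizukami. Blow-up in the fully parabolic Keller--Segel system with logistic source. arXiv:2612.31231.
\bibitem{GGIV} F.~Golse, M.~P.~Gualdani, C.~Imbert, A.~Vasseur. Partial regularity in time for the space-homogeneous Landau equation with Coulomb potential. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022).
\bibitem{HP} M.~Hieber, J.~Pr\"uss. Heat kernels and maximal $L^p$-$L^q$ estimates for parabolic evolution equations. \emph{Comm. Partial Differential Equations} 22 (1997).
\bibitem{HNS} T.~Y.~Hou, V.~T.~Nguyen, P.~Song. Axisymmetric type II blowup solutions to the three-dimensional Keller--Segel system. arXiv:2502.19775.
\bibitem{KS} E.~F.~Keller, L.~A.~Segel. Initiation of slime mold aggregation viewed as an instability. \emph{J. Theoret. Biol.} 26 (1970).
\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov, N.~N.~Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
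\bibitem{L15} J.~Lankeit. Eventual smoothness and asymptotics in a three-dimensional chemotaxis system with logistic source. \emph{J. Differential Equations} 258 (2015).
\bibitem{Leray} J.~Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. \emph{Acta Math.} 63 (1934).
\bibitem{LSV} S.~Luckhaus, Y.~Sugiyama, J.~J.~L.~Vel\'azquez. Measure valued solutions of the 2D Keller--Segel system. \emph{Arch. Ration. Mech. Anal.} 206 (2012).
\bibitem{Mora} X.~Mora. Semilinear parabolic problems define semiflows on $C^k$ spaces. \emph{Trans. Amer. Math. Soc.} 278 (1983).
\bibitem{OTYM} K.~Osaki, T.~Tsujikawa, A.~Yagi, M.~Mimura. Exponential attractor for a chemotaxis-growth system of equations. \emph{Nonlinear Anal.} 51 (2002).
\bibitem{PV} M.~M.~Porzio, V.~Vespri. H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations. \emph{J. Differential Equations} 103 (1993).
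\bibitem{Scheffer} V.~Scheffer. Turbulence and Hausdorff dimension. In: \emph{Turbulence and Navier--Stokes Equations}, Lecture Notes in Math. 565, Springer, 1976.
\bibitem{TZK} H.~Tang, J.~Zheng, Y.~Ke. Eventual smoothness and sharp asymptotics in a four-dimensional Keller--Segel system with quadratic logistic degradation. arXiv:2611.40676.
\bibitem{Vas} A.~Vasseur. A new proof of partial regularity of solutions to Navier--Stokes equations. \emph{NoDEA Nonlinear Differential Equations Appl.} 14 (2007).
\bibitem{Vig} G.~Viglialoro. Very weak global solutions to a parabolic--parabolic chemotaxis-system with logistic source. \emph{J. Math. Anal. Appl.} 439 (2016).
\bibitem{W10b} M.~Winkler. Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model. \emph{J. Differential Equations} 248 (2010).
\bibitem{W10} M.~Winkler. Boundedness in the higher-dimensional parabolic-parabolic chemotaxis system with logistic source. \emph{Comm. Partial Differential Equations} 35 (2010).
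\bibitem{W13} M.~Winkler. Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system. \emph{J. Math. Pures Appl.} 100 (2013).
\bibitem{W15} M.~Winkler. Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities. \emph{SIAM J. Math. Anal.} 47 (2015).
\bibitem{W20} M.~Winkler. The role of superlinear damping in the construction of solutions to drift-diffusion problems with initial data in $L^1$. \emph{Adv. Nonlinear Anal.} 9 (2020).
\bibitem{W23} M.~Winkler. $L^1$ solutions to parabolic Keller--Segel systems involving arbitrary superlinear degradation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 24 (2023).
\bibitem{YF} J.~Yan, M.~Fuest. When do Keller--Segel systems with heterogeneous logistic sources admit generalized solutions? \emph{Discrete Contin. Dyn. Syst. Ser. B} 26 (2021); arXiv:2004.02153.
\end{thebibliography}
\end{document}
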